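\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Dynamic Approximate All-Pairs Shortest Paths: Breaking the Cubic Barrier Deterministically and a Tight Combinatorial Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of maintaining all distances of an unweighted undirected graph with $n$ nodes and $m$ edges under edge deletions, with multiplicative error $1+\epsilon$ and additive error $2$. Henzinger, Krinninger, and Nanongkai [FOCS 2013] solved it in $\tilde O(n^{5/2}/\epsilon)$ total time with randomization and in $\tilde O(mn/\epsilon)$ total time deterministically. Koveshi, Roditty, and Sapir [2026] recently lowered the randomized exponent to $7/3$. The deterministic bound has remained cubic on dense graphs. We prove two results.
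\begin{enumerate}[label=(\arabic*)]
\item There is a \emph{deterministic} algorithm with total update time $O(n^{11/4}\log n/\epsilon)$ and query time $O(\log\log n)$. Without fast matrix multiplication the exponent is $14/5$. To our knowledge this is the first truly subcubic algorithm that withstands an adaptive adversary and has this guarantee, or even stretch $2$.
\item Under the combinatorial $k$-clique hypothesis, every combinatorial algorithm needs $\min\{n^{3/2}m^{1/2},n^{7/3}\}/n^{o(1)}$ time, even if no edge is ever deleted. This matches the randomized decremental bounds at every density. It also shows that the static $+2$-approximation of Dor, Halperin, and Zwick [FOCS 1996] is an optimal combinatorial algorithm up to $n^{o(1)}$ factors.
\end{enumerate}
The algorithm combines clusters whose repair is paid for by pairs of nodes that lose their last common neighbor with a \emph{snapshot} version of the monotone Even--Shiloach tree. The lower bound encodes one clique several times along a path, so that no short detour can avoid all copies.
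\end{abstract}

\section{Introduction}

A decremental graph algorithm answers queries about a graph while its edges are deleted one at a time. Many of the fastest such algorithms rely on a random sample of nodes and assume an \emph{oblivious} adversary, who fixes the deletions in advance. An \emph{adaptive} adversary may choose each deletion after seeing the previous answers, as happens when the data structure is a subroutine of another algorithm. Deterministic algorithms are correct against both.

\subsection{The Problem}

In \emph{decremental all-pairs shortest paths} (APSP) we are given an unweighted undirected graph with $n$ nodes and initially $m$ edges, and we must support two operations:
\begin{itemize}
\item \textsc{Delete}$(u,v)$ removes the edge $(u,v)$;
\item \textsc{Distance}$(x,y)$ returns an estimate $\delta(x,y)$ of the current distance $d(x,y)$.
\end{itemize}
The algorithm is an \emph{$(\alpha,\beta)$-approximation} if $d(x,y)\le\delta(x,y)\le\alpha d(x,y)+\beta$ always holds. Its \emph{total update time} covers the initialization and all deletions. A bound is \emph{truly subcubic} if it is $O(n^{3-\delta})$ for a constant $\delta>0$, and $\tilde O$ hides polylogarithmic factors.

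\paragraph{Previous Results.}
Roditty and Zwick~\cite{RZ12} obtained a randomized $(1+\epsilon,0)$-approximation in $\tilde O(mn/\epsilon)$ total time. Henzinger, Krinninger, and Nanongkai~\cite{HKN16} improved on it in two separate ways. They achieved the same bound deterministically, and they gave a randomized $(1+\epsilon,2)$-approximation in $\tilde O(n^{5/2}/\epsilon)$ time (see also~\cite{AC13}). The additive error cannot be avoided: under the online matrix-vector conjecture, no truly subcubic algorithm with fast queries has $2\alpha+\beta<4$~\cite{HKNS15}.

For fixed $\epsilon$, the randomized bound was later improved to $n^{3/2+o(1)}m^{1/2}$ by Dory, Forster, Nazari, and de Vos~\cite{DFNV24}, and to $\tilde O(n^{7/3})$ in a recent preprint of Koveshi, Roditty, and Sapir~\cite{KRS26}. All of these $(1+\epsilon,2)$-approximations are combinatorial and assume an oblivious adversary. Two questions remain. Can a deterministic algorithm be truly subcubic? And can the exponent $7/3$ be lowered, ideally to $2$?

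\subsection{Our Results}

We answer the first question positively. We answer the second negatively for combinatorial algorithms, under a standard hypothesis. Table~\ref{tab:compare} gives an overview.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Reference} & \textbf{Total update time} & \textbf{Approximation} & \textbf{Deterministic?}\\
\hline
\cite{EFGW21} & $\tilde O(n^3)$ & exact & yes\\
\cite{HKN16} & $\tilde O(mn)$ & $(1+\epsilon,0)$ & yes\\
\textbf{This paper} & $\tilde O(n^{11/4})$ & $(1+\epsilon,2)$ and $(2,0)$ & yes\\
\textbf{This paper}, combinatorial & $\tilde O(n^{14/5})$ & $(1+\epsilon,2)$ and $(2,0)$ & yes\\
\hline
\cite{HKN16} & $\tilde O(n^{5/2})$ & $(1+\epsilon,2)$ & no\\
\cite{DFNV24} & $n^{3/2+o(1)}m^{1/2}$ & $(1+\epsilon,2)$ & no\\
\cite{KRS26} & $\tilde O(n^{7/3})$ & $(1+\epsilon,2)$ & no\\
\hline
\textbf{This paper}, lower bound & $\min\{n^{3/2}m^{1/2},n^{7/3}\}/n^{o(1)}$ & $4\alpha+\beta<8$ & either\\
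\hline
\end{tabular}
\caption{Bounds for constant $\epsilon$. The last row concerns combinatorial algorithms and assumes Hypothesis~\ref{hyp:clique}.}
\label{tab:compare}
\end{table}

\paragraph{Truly Subcubic Deterministic Algorithm.}
Our first theorem provides both features that~\cite{HKN16} obtains separately: it is truly subcubic and it uses no randomness.

\begin{theorem}\label{thm:det}
For every $0<\epsilon\le1$ there is a deterministic $(1+\epsilon,2)$-approximate decremental APSP algorithm with total update time $O(n^{11/4}\log n/\epsilon)$ and worst-case query time $O(\log\log n)$. A combinatorial version has total update time $O(n^{14/5}\log n/\epsilon)$. With $\epsilon=1/3$, both versions yield a $(2,0)$-approximation.
\end{theorem}

The first bound improves on the deterministic $O(mn\log n/\epsilon)$ bound whenever $m=\omega(n^{7/4})$, and the query time is the same.

\paragraph{Tight Lower Bound.}
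As usual, ``combinatorial'' is an informal term that excludes algebraic methods such as fast matrix multiplication. We use the following assumption; see, e.g., \cite{DJVW22,BG26}.

\begin{hypothesis}[Combinatorial $k$-clique]\label{hyp:clique}
For no $k\ge3$ and $\delta>0$ does a combinatorial algorithm, even a randomized one, detect a $k$-clique in an $N$-node graph in time $O(N^{k-\delta})$.
\end{hypothesis}

\begin{theorem}\label{thm:lb}
Fix an integer $h\ge1$ and constants $\alpha\ge1$, $\beta\ge0$, and $1<\mu\le2$ with $2h\alpha+\beta<4h$. Let
\[
\rho=\min\left\{\frac{\mu-1}{2^{h-1}},\ \frac1{2^h-1}\right\}.
\]
Under Hypothesis~\ref{hyp:clique}, for no $\delta>0$ can a combinatorial algorithm preprocess graphs with $n$ nodes and at most $n^\mu$ edges in time $O(n^{2+\rho-\delta})$ and then answer $(\alpha,\beta)$-approximate distance queries in time $O(n^{\rho-\delta})$.
\end{theorem}

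The case $h=1$ is the known $mn$ barrier for $2\alpha+\beta<4$~\cite{DHZ00}. The case $h=2$ covers additive error $2$ and gives $2+\rho=\min\{(3+\mu)/2,\,7/3\}$.

\begin{corollary}\label{cor:tight}
Assume Hypothesis~\ref{hyp:clique} and fix $0\le\epsilon<1/2$. For $m=n^\mu$ with $1<\mu\le2$, no combinatorial $(1+\epsilon,2)$-approximation with query time $n^{o(1)}$, static or decremental, improves on $\min\{n^{3/2}m^{1/2},n^{7/3}\}$ by a polynomial factor.
\end{corollary}

This is the running time of the static algorithm of Dor, Halperin, and Zwick~\cite{DHZ00} and, for $\epsilon>0$, of the decremental algorithms of~\cite{DFNV24,KRS26}, up to $n^{o(1)}$ factors. For dense graphs we need the hypothesis only for $k=7$. Taking $h$ large shows moreover that no combinatorial algorithm with constant $\alpha<2$ and constant $\beta$ runs in $n^{2+o(1)}$ time.

Two gaps remain. Our deterministic algorithm is slower than the randomized ones, and our lower bound says nothing about algebraic algorithms.

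\subsection{Techniques}

\subsubsection{Clusters and Snapshots for the Deterministic Algorithm}

The randomized algorithms sample a small set of hubs that contains a neighbor of every high-degree node. A path through such a node can then be rerouted through a hub at an extra cost of $2$. An adversary who knows the hubs simply deletes their edges, and can force us to open $\Omega(n)$ of them.

\paragraph{Clusters.}
We use a \emph{set} $X$ of $n^{3/4}$ neighbors of one node as a hub. Initially any two members have a common neighbor. The adversary can destroy this property cheaply, so we ask for less: each member may lack a common neighbor with fewer than $\sqrt n$ other members. A node $z$ with $\sqrt n$ neighbors in $X$ is then still within distance $3$ of \emph{every} member. Thus a path that enters $z$ from $X$ can be rerouted, at an extra cost of $2$, through the member nearest to its source. A similar argument produces the paths of length three in the Balog--Szemer\'edi--Gowers theorem~\cite{Gow98,FS11}.

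A member that violates the condition is evicted. Each eviction uses up $\sqrt n$ pairs that have lost their last common neighbor, and such a pair never meets in a cluster again. Hence only $O(n^{3/4})$ clusters are ever opened.

\paragraph{Snapshots.}
At any time the clusters account for all but $O(n^{3/4})$ of the edges entering each node. However, the exceptional edges keep changing, and over time almost every edge may be exceptional. We therefore cannot put them into a sparse emulator, as is done in~\cite{BR11,HKN16}.

Instead, we modify the monotone Even--Shiloach tree of~\cite{HKN16}. The first time no cluster justifies the level of a node, the node records its current exceptional edges. It considers no other edges until its level rises. This suffices because every future path already exists at the time of the record. A short path that ended in a nonexceptional edge would have given a justifying cluster.

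\subsubsection{Nested Cliques for the Lower Bound}

The usual reduction uses a layered graph in which a path that always moves forward certifies a solution. An additive error of $2$ permits one backward step, and this invalidates the certificate. We place two certificates on the same path. The nodes of our five layers are tuples of nodes of a clique instance, with the pattern
\[
(A_1,A_2)\ \text{---}\ (C_1,A_2)\ \text{---}\ (C_1,C_2)\ \text{---}\ (C_1,B_2)\ \text{---}\ (B_1,B_2).
\]
The groups $A_1,B_1,C_1$ have one entry each and $A_2,B_2,C_2$ have two, so there are $n=O(N^3)$ tuples. The two outer edges and the query pair verify the $7$-clique $A_1A_2C_1B_1B_2$. The two inner edges and the query pair verify the $7$-clique $A_2C_1C_2B_2$. One backward step spoils only one of the two, which gives the bound $N^7=n^{7/3}$.

\subsection{Related Work}

Deterministic decremental single-source distances can be $(1+\epsilon)$-approximated in $m^{1+o(1)}$ time~\cite{BGS21}, but running this from every source is again cubic. Subcubic deterministic APSP algorithms are known for polylogarithmic or large constant stretch~\cite{CS21,Chu21,HLS24}. The reliance of the small-stretch algorithms on an oblivious adversary is discussed in~\cite{FNP23}.

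In the static setting, the $+2$-approximation of Aingworth et al.~\cite{ACIM99} was improved in~\cite{DHZ00}, which is still the fastest combinatorial algorithm. Fast matrix multiplication gives exponents below $7/3$~\cite{JKSV25}. The restriction to combinatorial algorithms in Theorem~\ref{thm:lb} is therefore necessary.

The closest predecessor of our reduction is the work of Dalirrooyfard, Jin, Vassilevska Williams, and Wein~\cite{DJVW22} on distances between $n$ given pairs. They also start from $k$-clique and build a layered graph of tuples in which short detours still reveal a clique. Related constructions appear in lower bounds for the diameter~\cite{BRSVW18}. What we add is the nested arrangement of cliques, which gives a bound above the $n^2$ output size of APSP.

\section{Background}

\subsection{Basic Definitions}

We work on a word RAM with $O(\log n)$-bit words. Distances and neighbors refer to the current graph. For a set $X$ of nodes let $d(w,X)=\min_{x\in X}d(w,x)$, with $d(w,\emptyset)=\infty$. For an integer $\tau\ge1$ let $d_\tau(w,X)$ equal $d(w,X)$ if this is at most $\tau$, and $\infty$ otherwise.

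\subsection{Known Tools}

We use three deterministic results.

\begin{lemma}[Even--Shiloach tree~\cite{ES81}]\label{lem:es}
Suppose that edges are deleted from the graph and nodes are removed from a set $X$. All values $d_\tau(w,X)$ can be maintained, and their changes reported, in total time $O(n^2\tau)$.
\end{lemma}

This is the usual tree of depth $\tau+1$ from an auxiliary root adjacent to $X$.

\begin{lemma}[\cite{HLT01}]\label{lem:conn}
Connectivity can be maintained with amortized update time $O(\log^2n)$ and query time $O(\log n)$.
\end{lemma}

\begin{lemma}[\cite{LG12}]\label{lem:mm}
The integer product of an $N\times\lceil N^{1.3}\rceil$ and an $\lceil N^{1.3}\rceil\times N$ matrix with entries in $\{0,1\}$ can be computed in time $O(N^{2.63})$.
\end{lemma}

\subsection{Reduction to Connected Graphs}

The following folklore observation lets us avoid the moving centers of~\cite{HKN16}.

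\begin{lemma}\label{lem:connected}
At an additional total cost of $O(n^2\log^2n)$ and an additional query cost of $O(1)$, we may assume that the graph is always connected.
\end{lemma}

\begin{proof}
Let $G'$ be the input graph. We maintain a connected supergraph $G$ in which every edge outside $G'$ is a bridge. Initially we join the components of $G'$ by a tree of new edges. When an edge $e$ is deleted from $G'$, we delete it from $G$ only if its endpoints remain connected in $G'$. Otherwise we keep it. In that case $e$ is a bridge of $G$, because a cycle through $e$ contains no bridge and would have been a cycle of $G'$. Bridges remain bridges under deletions, so the invariant holds.

If $x$ and $y$ are connected in $G'$, then no bridge outside $G'$ separates them, so no simple path between them uses one. Their distances in $G$ and $G'$ are thus equal. For the other pairs we return $\infty$. To recognize these pairs we store component labels of $G'$ and update them with $n$ queries to Lemma~\ref{lem:conn} after each of the fewer than $n$ splits.
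\end{proof}

\section{Deterministic $(1+\epsilon,2)$-Approximate APSP with Total Update Time $\tilde O(n^{11/4})$}

In this section we prove Theorem~\ref{thm:det}. The graph is connected, and $\tau\ge1$ and $1\le q\le\lceil n^{1/4}\rceil$ are integer parameters. Note that $q^3=O(n/q)$. We maintain the clusters in Section~\ref{sec:clusters}, use them for a single source in Section~\ref{sec:tree}, and pass to all pairs in Section~\ref{sec:apsp}.

\subsection{A Deterministic Cluster Data Structure}\label{sec:clusters}

We maintain disjoint sets of nodes called \emph{clusters}. A \emph{retired} cluster is regarded as empty, and the other clusters are \emph{live}.

\begin{definition}
A node is \emph{free} if it lies in no cluster. A node $z$ is \emph{attached} to a cluster $X$ if it has at least $q^2$ neighbors in $X$. A neighbor $y$ of $z$ is \emph{exposed for $z$} if $y$ is free or lies in a cluster to which $z$ is not attached.
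\end{definition}

\begin{proposition}[Cluster data structure]\label{prop:clusters}
Clusters can be maintained deterministically so that the following hold after the initialization and after each deletion.
\begin{enumerate}[label=(C\arabic*)]
\item A cluster never gains nodes, and at most $3n/q$ clusters are ever opened.
\item If $z$ is attached to $X$, then $d(x,z)\le3$ for every $x\in X$.
\item Every node has $O(n/q)$ exposed neighbors, and they can be listed in time $O(n/q)$.
\item Attachments and the values $d_\tau(w,X)$ can be read in constant time, and their changes are reported.
\end{enumerate}
The total time is $O(n^3\tau/q+n^2q^4)$ with a combinatorial implementation. For $q=\lceil n^{1/4}\rceil$ it is $O(n^3\tau/q)$ with fast matrix multiplication.
\end{proposition}

\paragraph{Algorithm Description.}
Fix a partition of the nodes into $\lceil n/q^4\rceil$ \emph{blocks} of size at most $q^4$. Two distinct nodes are \emph{far} if they have no common neighbor. A far pair stays far. At the start all nodes are free. Then, and after each deletion, we repeatedly apply the first applicable rule below until none applies.
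\begin{description}
\item[Evict.] If some $x\in X$ is far from at least $q^2$ members of its cluster $X$, make $x$ free.
\item[Retire.] If a live cluster has fewer than $q^3/2$ members, make them free and retire it.
\item[Open.] If some node has at least $q^3$ free neighbors in one block, form a new cluster from exactly $q^3$ of them.
\end{description}

\paragraph{Analysis.}
We first bound the number of clusters, which also shows that the process terminates.

\begin{lemma}[Number of clusters]\label{lem:count}
At most $2n/q^3$ clusters are live at any time, and at most $3n/q$ are ever opened.
\end{lemma}

\begin{proof}
Whenever a cluster is opened, all live clusters are disjoint and have at least $q^3/2$ members. This gives the first bound.

Charge an eviction of $x$ from $X$ to $q^2$ far pairs $\{x,x'\}$ with $x'\in X$. Such a pair never lies in a common cluster again: existing clusters do not grow, and the members of a new cluster have a common neighbor. So each pair is charged at most once. Only pairs inside a block are charged, and there are at most $nq^4/2$ of them. Hence there are at most $nq^2/2$ evictions. A cluster is retired only after more than $q^3/2$ evictions from it, so at most $n/q$ clusters are retired. Adding the live ones gives the second bound.
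\end{proof}

\begin{lemma}[Attached and exposed nodes]\label{lem:attached}
When no rule applies, (C2) holds and every node has $O(n/q)$ exposed neighbors.
\end{lemma}

\begin{proof}
Let $z$ be attached to $X$ and let $x\in X$. Fewer than $q^2$ members of $X$ are far from $x$, while at least $q^2$ are adjacent to $z$. So some neighbor of $z$ equals $x$ or has a common neighbor with $x$. Thus $d(x,z)\le3$.

A node has fewer than $q^3$ free neighbors in each block, and hence at most $n/q+q^3=O(n/q)$ in total. It has fewer than $q^2$ neighbors in each live cluster to which it is not attached. These contribute at most $q^2\cdot2n/q^3=2n/q$ more.
\end{proof}

\begin{lemma}[Running time]
The rules, the listing in (C3), and the operations in (C4) can be implemented within the bounds of Proposition~\ref{prop:clusters}.
\end{lemma}

\begin{proof}
Besides the adjacency matrix, we keep the neighbors of each node in doubly linked lists with size counters. There is one list per cluster, and one list per block for the free neighbors. The counters reveal the attachments and show when \textbf{Open} applies. Going through the blocks and the live clusters lists the exposed neighbors in time $O(n/q)$. An edge deletion costs $O(1)$, and a node that joins or leaves a cluster costs $O(n)$. There are at most $3nq^2$ joins by Lemma~\ref{lem:count}, so the total is $O(n^2q^2)=O(n^3/q)$. One instance of Lemma~\ref{lem:es} per cluster costs $O(n^3\tau/q)$ in total.

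For \textbf{Evict}, each member stores the number of members of its cluster that are far from it. This number is $0$ when the cluster is opened, and an eviction updates these numbers in time $O(q^3)$. It remains to notice when a pair becomes far. We do so by counting common neighbors in one of two ways.

\emph{Combinatorial version.} We store the count for every pair inside a block. Computing these counts takes time $O(n^2q^4)$. When $(y,z)$ is deleted, we decrement the count of $\{y,y'\}$ for each other neighbor $y'$ of $z$ in the block of $y$, and likewise with $y$ and $z$ exchanged. This takes time $O(q^4)$ per deletion.

\emph{Algebraic version.} Let $q=\lceil n^{1/4}\rceil$. We store the counts only for pairs inside a cluster. A deletion then costs $O(q^3)$, which sums to $O(n^3/q)$. The counts of a new cluster are the entries of $MM^{\mathsf T}$, where $M$ consists of the $N=q^3$ rows of the adjacency matrix that belong to the cluster. Since $n\le N^{4/3}$, this is a sum of $O(N^{1/30})$ products as in Lemma~\ref{lem:mm}. They take time $O(N^{2.63+1/30})=O(N^{8/3})=O(n^2)$ per cluster, and $O(n^3/q)$ in total.
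\end{proof}

This proves Proposition~\ref{prop:clusters}.

\subsection{Maintaining Distances Using a Snapshot Tree}\label{sec:tree}

Define
\[
F(i)=i+2\lceil i/\tau\rceil\qquad(i=0,1,2,\dots).
\]
The function $F$ is strictly increasing and subadditive, and $F(i)\le\min\{3i,\ (1+2/\tau)i+2\}$.

\begin{proposition}[Snapshot tree]\label{prop:tree}
Suppose the cluster data structure is running. At any time we can start a deterministic data structure with a root $c$ and an integer depth $L\ge\tau$. It maintains a nondecreasing level $\ell(z)\in\{0,\dots,L,\infty\}$ for each node $z$, with $\ell(c)=0$, such that after every update
\begin{enumerate}[label=(T\arabic*)]
\item $\ell(z)\ge d(c,z)$, and
\item $\ell(z)\le F(d(c,z))$ whenever $F(d(c,z))\le L$.
\end{enumerate}
Its total time is $O(n^2L/q)$, not counting the cluster data structure.
\end{proposition}

\paragraph{Implementation of the Snapshot Tree.}
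Both nodes and clusters carry levels, and we call them \emph{objects}. Each object starts at level $0$, either when the tree is started or when the cluster is opened. The root stays at level $0$. For an object of finite level we define its \emph{supporters} as follows.
\begin{itemize}
\item A node $w$ supports a cluster $X$ if $\ell(w)+d_\tau(w,X)\le\ell(X)$.
\item A cluster $X$ supports a node $z$ if $z$ is attached to $X$ and $\ell(X)+3\le\ell(z)$.
\item A node $y$ supports a node $z$ if $(y,z)$ is an edge and $\ell(y)+1\le\ell(z)$.
\end{itemize}
Each object of finite level, except the root, scans a sequence of candidates.
\begin{itemize}
\item A cluster scans all nodes in a fixed order.
\item A node $z$ scans the clusters in the order in which they were opened. When it has rejected all clusters opened so far, it copies its currently exposed neighbors into a list, the \emph{snapshot}. For the rest of its time at this level it scans only that list.
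\end{itemize}
A scan rejects candidates that do not support the object and pauses at the first one that does. This candidate is the object's \emph{parent}. The scan resumes when the parent stops being a supporter. If the candidates run out, the level rises by one and a new scan begins. A level that would exceed $L$ becomes $\infty$ permanently.

\paragraph{Order of Updates.}
After a deletion we first repair the clusters completely. We then advance the scans, in any order, until all of them are paused. Thus (C1)--(C4) hold whenever a scan moves.

\paragraph{Analysis.}
Levels and the values $d_\tau(w,X)$ never decrease. Edges only disappear, and so do the attachments to an existing cluster. This gives the following observation.
\begin{quote}
$(*)$\quad As long as the level of an object is unchanged, no candidate that it has rejected at this level supports it.
\end{quote}

\begin{lemma}[No underestimates]
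When all scans are paused, (T1) holds.
\end{lemma}

\begin{proof}
We use induction on the level of a node. The claim is clear for the root and for level $\infty$. Any other node $z$ has a parent. If the parent is a node $y$, then $\ell(z)\ge\ell(y)+1\ge d(c,y)+1\ge d(c,z)$. Otherwise the parent is a cluster $X$, which has a parent $w$, and $\ell(z)\ge\ell(w)+d(w,X)+3$. Applying (C2) to a member of $X$ nearest to $w$ gives $d(w,z)\le d(w,X)+3$. Since $\ell(w)\ge d(c,w)$ by induction, the claim follows.
\end{proof}

\begin{lemma}[Levels of clusters]\label{lem:clusterlevel}
At every moment, including during an update, if $j=\ell(w)+d_\tau(w,X)$ is at most $L$, then $\ell(X)\le j$.
\end{lemma}

\begin{proof}
Otherwise $X$ has left level $j$, so it rejected $w$ at that level. At that time $\ell(w)+d_\tau(w,X)$ was larger than $j$, and this sum never decreases.
\end{proof}

\begin{lemma}[Approximation guarantee]
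Property (T2) holds.
\end{lemma}

\begin{proof}
Let $c=v_0,v_1,\dots,v_D=z$ be a shortest path in the current graph, with $F(D)\le L$. This path has existed at all earlier moments. We show by induction on $i$ that $\ell(v_i)\le F(i)$. Since levels never decrease, the inequality then holds at all earlier moments as well. The case $i=0$ is clear.

Let $i\ge1$ and suppose that $v_i$ has left level $F(i)$. It then took a snapshot at this level. Consider the moment at which it did so.

\emph{Case 1: $v_{i-1}$ was exposed for $v_i$.} Then $v_{i-1}$ is in the snapshot. At all times $\ell(v_{i-1})+1\le F(i-1)+1\le F(i)$. So $v_{i-1}$ was never rejected at level $F(i)$, and the scan could not have run out.

\emph{Case 2: $v_{i-1}$ belonged to a cluster $X$ to which $v_i$ was attached.} Let $t=\min\{i,\tau\}$ and $w=v_{i-t}$. The definition of $F$ gives $F(i)=F(i-t)+t+2$. At the moment considered, $d_\tau(w,X)\le t-1$, and hence
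\[
\ell(w)+d_\tau(w,X)\le F(i-t)+t-1=F(i)-3 .
\]
By Lemma~\ref{lem:clusterlevel}, $\ell(X)\le F(i)-3$, so $X$ supported $v_i$. But $v_i$ had rejected every cluster, which contradicts $(*)$.
\end{proof}

\begin{lemma}[Running time]
The total time of the tree is $O(n^2L/q)$.
\end{lemma}

\begin{proof}
Each object passes through at most $L+1$ finite levels. By (C1) and (C3), a node spends $O(n/q)$ time per level on its scan and its snapshot. Each of the $O(n/q)$ clusters spends $O(n)$ time per level. This sums to $O(n^2L/q)$. It remains to detect when a parent stops being a supporter.

First consider parent links between a node and a cluster. When the level of a node rises, we test the parent links of all clusters. When the level of a cluster rises, we test those of all nodes. This costs $O(n^2L/q)$ in total. Each cluster also causes $O(n\tau)$ changes of attachments and of values $d_\tau(w,X)$, and each change requires one test. This costs $O(n^2\tau/q)$.

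Now consider parent links between two nodes. A node $y$ keeps its node children in buckets indexed by their levels. When $\ell(y)$ rises to $j$, exactly the children in bucket $j$ lose its support. In addition, each edge keeps a list of the parent links, in all trees, that use it. Its deletion therefore touches only those links. In both cases each affected child advances its scan, which pays for the work.
\end{proof}

This proves Proposition~\ref{prop:tree}. We note one consequence.
\begin{equation}\label{eq:finite}
\text{If $\ell(z)$ is finite, then $\ell(z)\le F(d(c,z))$.}
\end{equation}
Indeed, either (T2) applies or $\ell(z)\le L<F(d(c,z))$.

\subsection{Putting Everything Together}\label{sec:apsp}

We follow the center cover framework of~\cite{RZ12,HKN16}. Let $\tau=\lceil14/\epsilon\rceil$. For each \emph{scale} $p=0,1,\dots,P=\lceil\log_2n\rceil$ set
\[
r_p=2^p-1,\qquad R_p=\tau2^{p+1},\qquad L_p=9r_p+3R_p .
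\]
Each scale has a growing set of \emph{centers}. Every center $c$ is the root of a snapshot tree of depth $L_p$, whose levels we denote by $\ell_c$. It \emph{covers} the nodes $x$ with $\ell_c(x)\le3r_p$. Initially, and after the trees have processed a deletion, we turn uncovered nodes into centers one at a time until all nodes are covered. Each node keeps a list of the centers that cover it at each scale. A center leaves such a list at most once, so the lists add only a constant factor to the cost of the trees.

\begin{lemma}[Number of centers]\label{lem:centers}
Scale $p$ has at most $2n/2^p$ centers.
\end{lemma}

\begin{proof}
This is trivial for $p=0$. Let $p\ge1$. If $d(c,x)\le r_p$ for a center $c$, then $\ell_c(x)\le3r_p$ by (T2). So a new center has distance at least $2^p$ from all earlier ones, and distances never decrease. The balls of radius $2^{p-1}-1$ around the centers are therefore disjoint. As the graph is connected and $2^{p-1}\le n$, each contains at least $2^{p-1}$ nodes.
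\end{proof}

For a query $(x,y)$ and a scale $p$, let $c$ be the first center in the list of $x$ and put $\delta_p=\ell_c(x)+\ell_c(y)$. This value can be computed in constant time.

\begin{lemma}[Estimates]\label{lem:estimates}
Let $D=d(x,y)$. Then $\delta_p\ge D$. If $D\le R_p$, then $\delta_p$ is finite. If $\delta_p$ is finite, then $\delta_p\le F(D)+12r_p$.
\end{lemma}

\begin{proof}
The first claim follows from (T1) and the triangle inequality. By (T1) we also have $d(c,y)\le3r_p+D$, and hence $F(d(c,y))\le9r_p+F(D)$. If $D\le R_p$, this is at most $L_p$, so $\ell_c(y)$ is finite by (T2). If $\ell_c(y)$ is finite, then~\eqref{eq:finite} gives $\delta_p\le3r_p+9r_p+F(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:connected} we may assume that the graph is connected. Since $R_P\ge n$, the value $\delta_P$ is finite. If $\delta_0$ is finite, we return it, and it is at most $F(D)$. Otherwise we run a binary search that keeps an infinite value at its lower end and a finite value at its upper end. In $O(\log\log n)$ steps it finds a $p$ with $\delta_{p-1}=\infty$ and $\delta_p<\infty$, and we return $\delta_p$. By Lemma~\ref{lem:estimates} we have $D>R_{p-1}=\tau2^p$, so
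\[
D\le\delta_p\le F(D)+12D/\tau\le(1+14/\tau)D+2\le(1+\epsilon)D+2 .
\]

By Proposition~\ref{prop:tree} and Lemma~\ref{lem:centers}, the trees take total time
\[
\sum_{p=0}^{P}\frac{2n}{2^p}\cdot O\!\left(\frac{n^2L_p}{q}\right)=O\!\left(\frac{n^3\tau\log n}{q}\right).
\]
We add the cost in Proposition~\ref{prop:clusters}. The algebraic version with $q=\lceil n^{1/4}\rceil$ gives $O(n^{11/4}\log n/\epsilon)$. The combinatorial version with $q=\lceil n^{1/5}\rceil$ gives $O(n^{14/5}\log n/\epsilon)$.

For stretch $2$, take $\epsilon=1/3$ and answer distances $0$ and $1$ exactly from the adjacency matrix of the input graph. Estimates are integers, and $\lfloor4D/3+2\rfloor\le2D$ for every integer $D\ge2$.
\end{proof}

\section{Tight Lower Bound for Combinatorial Algorithms}

In this section we prove Theorem~\ref{thm:lb}. It rests on the following unconditional reduction.

\begin{proposition}[Clique reduction]\label{prop:reduction}
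Fix positive integers $h,a,r$ with $r\ge(2^h-1)a$, and let $k=2r+a$. Given a graph $\Gamma$ with $N$ nodes, we can construct in time $O(N^{2r})$ a graph $G$ and a set $Q$ of at most $N^{2r}$ pairs of its nodes such that
\begin{enumerate}[label=(\arabic*)]
\item $G$ has at most $(2h+1)N^r$ nodes and at most $2hN^{r+2^{h-1}a}$ edges;
\item if $\Gamma$ has a $k$-clique, then some pair in $Q$ has distance $2h$ in $G$;
\item if $\Gamma$ has no $k$-clique, then every pair in $Q$ has distance at least $4h$ in $G$.
\end{enumerate}
\end{proposition}

\subsection{Construction}

We call a tuple of nodes of $\Gamma$ a \emph{clique} if its entries are distinct and pairwise adjacent. Our tuples are made of groups $A_i,B_i,C_i$ for $1\le i\le h$, of lengths
\[
|C_i|=2^{i-1}a,\qquad |A_i|=|B_i|=2^{i-1}a\quad(i<h),\qquad |A_h|=|B_h|=r-(2^{h-1}-1)a .
\]
We write $C_{\le i}=(C_1,\dots,C_i)$ and $A_{\ge i}=(A_i,\dots,A_h)$, and define $B_{\ge i}$ likewise. Then for $1\le i\le h$,
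\begin{equation}\label{eq:lengths}
|C_{\le i}|=(2^i-1)a,\qquad |A_{\ge i}|=|B_{\ge i}|=r-(2^{i-1}-1)a,\qquad |A_{\ge i}|+|C_{\le i}|+|B_{\ge i}|=k .
\end{equation}
The tuples $C_{\le0}$, $A_{\ge h+1}$, and $B_{\ge h+1}$ are empty.

\paragraph{Nodes.}
The graph $G$ has disjoint layers $V_0,\dots,V_{2h}$. For $0\le i\le h$, the layer $V_i$ has one node for every tuple $(C_{\le i},A_{\ge i+1})$, and $V_{2h-i}$ has one node for every tuple $(C_{\le i},B_{\ge i+1})$. For $i=h$ the two descriptions agree.

\paragraph{Edges.}
For each $1\le i\le h$ we add two kinds of edges.
\begin{itemize}
\item For every clique $(C_{\le i},A_{\ge i})$, a \emph{left edge of type $i$} joins $(C_{\le i-1},A_{\ge i})\in V_{i-1}$ to $(C_{\le i},A_{\ge i+1})\in V_i$.
\item For every clique $(C_{\le i},B_{\ge i})$, a \emph{right edge of type $i$} joins $(C_{\le i},B_{\ge i+1})\in V_{2h-i}$ to $(C_{\le i-1},B_{\ge i})\in V_{2h-i+1}$.
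\end{itemize}

\paragraph{Query Pairs.}
The set $Q$ consists of the pairs $A_{\ge1}\in V_0$ and $B_{\ge1}\in V_{2h}$ for which $(A_{\ge1},B_{\ge1})$ is a clique.

\subsection{Analysis}

\begin{lemma}[Size]
Item (1) and the time bound of Proposition~\ref{prop:reduction} hold.
\end{lemma}

\begin{proof}
By~\eqref{eq:lengths}, the tuples of $V_h$ have length $(2^h-1)a\le r$, and those of all other layers have length $r$. An edge of type $i$ is determined by a tuple of length $r+2^{i-1}a\le r+2^{h-1}a\le2r$. A pair in $Q$ is determined by a tuple of length $2r$. Each tuple is tested in constant time.
\end{proof}

\begin{lemma}[Completeness]
If $\Gamma$ has a $k$-clique, then some pair in $Q$ has distance $2h$.
\end{lemma}

\begin{proof}
Split the clique into $A_1,\dots,A_h$, $B_1,\dots,B_h$, and $C_1$, which is possible as $k=2r+a$. For $1\le i<h$ let $C_{i+1}$ be the concatenation of $A_i$ and $B_i$. It has the required length $2^ia$. The tuple $(C_{\le i},A_{\ge i})$ lists each of the groups $C_1,A_1,\dots,A_h,B_1,\dots,B_{i-1}$ exactly once, so it is a clique. By symmetry so is $(C_{\le i},B_{\ge i})$. The corresponding $2h$ edges form a path from $A_{\ge1}$ to $B_{\ge1}$, and this pair lies in $Q$. No path is shorter, since edges join consecutive layers.
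\end{proof}

\begin{lemma}[Soundness]
If a pair in $Q$ is joined by a path of length less than $4h$, then $\Gamma$ has a $k$-clique.
\end{lemma}

\begin{proof}
Let the path lead from $A_{\ge1}\in V_0$ to $B_{\ge1}\in V_{2h}$. If it takes $g$ steps toward a lower layer, its length is $2h+2g$. So $g\le h-1$, and there is a type $i$ such that no edge of type $i$ is traversed backward. The path then uses exactly one left edge $e$ and exactly one right edge $e'$ of type $i$, in this order.

Before $e$, the path uses only left edges of types below $i$. These preserve the groups $A_{\ge i}$. Between $e$ and $e'$ it uses only edges of types above $i$, which preserve the groups $C_{\le i}$. After $e'$ it uses only right edges of types below $i$, which preserve the groups $B_{\ge i}$.

Hence $e$ certifies that $(C_{\le i},A_{\ge i})$ is a clique, and $e'$ certifies that $(C_{\le i},B_{\ge i})$ is a clique. Here $C_{\le i}$ is the same in both, and $A_{\ge i}$ and $B_{\ge i}$ are the groups of the endpoints. Since the endpoints form a pair in $Q$, the tuple $(A_{\ge i},B_{\ge i})$ is a clique too. Any two positions of $(A_{\ge i},C_{\le i},B_{\ge i})$ lie together in one of these three cliques. So this tuple is a clique, and it has $k$ entries by~\eqref{eq:lengths}.
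\end{proof}

This proves Proposition~\ref{prop:reduction}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose that such an algorithm exists. We may assume $\delta<\rho$. Choose positive integers $a,r$ with $\rho-\delta<a/r\le\rho$. By the definition of $\rho$ we have $r\ge(2^h-1)a$ and $r+2^{h-1}a\le r\mu$. Given an instance $\Gamma$ of $k$-clique with $k=2r+a$, apply Proposition~\ref{prop:reduction} and add isolated nodes until $n=(2h+1)N^r$. The resulting graph has at most $n^\mu$ edges.

Preprocess this graph and query all pairs in $Q$. If $\Gamma$ has a $k$-clique, some estimate is at most $2h\alpha+\beta<4h$. Otherwise all estimates are at least $4h$. If the algorithm is randomized and each answer is correct with probability at least $2/3$, we use the median of $O(\log N)$ independent runs. The total time is $\tilde O(N^{2r+r(\rho-\delta)})$. Since $r(\rho-\delta)<a$, this contradicts Hypothesis~\ref{hyp:clique}.
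\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Apply Theorem~\ref{thm:lb} with $h=2$, using $4(1+\epsilon)+2<8$. A decremental algorithm that receives no deletions is a static one, and its total update time includes the preprocessing. For $\mu\ge5/3$ we can take $a=1$ and $r=3$ above, so $k=7$.
\end{proof}

\section{Conclusion}

We have shown that $(1+\epsilon,2)$-approximate decremental APSP can be solved deterministically in truly subcubic time. We have also shown that, under the combinatorial $k$-clique hypothesis, the known randomized bounds are optimal among combinatorial algorithms at every density.

The main open problem is whether a deterministic algorithm can reach the exponent $7/3$, or even $5/2$. Ours pays $n^2$ for each cluster, and we do not know how to open fewer than $n^{3/4}$ clusters without exposing more edges. A second question is whether fast matrix multiplication can beat $7/3$ under deletions, as it does in the static setting, or whether the online matrix-vector conjecture rules this out. Finally, Theorem~\ref{thm:lb} is not known to be tight for $h\ge3$. For additive error $4$ it gives the exponent $15/7$, while the algorithm of~\cite{DHZ00} has exponent $11/5$.

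\end{document}
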